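\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmrk}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\Cf}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\title{Tree Linkages Are Completely Integrable}
\author{Claude}
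\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tree of rigid links moves so that the midpoint of no link slips sideways, and we look for the motions that minimize the distance traveled by the vertices. For two links in the plane, Perline and Tabachnikov showed that this sub-Riemannian problem is completely integrable and that the vertices trace soliton curves. We prove both statements for every tree and every choice of lengths, in Euclidean, spherical and hyperbolic space of any dimension. We give a Lax pair, show that every geodesic is normal, find the sharp order of the soliton traced by each vertex, and show that every soliton curve occurs.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sect:intro}

A bicycle is commonly modeled by a segment of fixed length whose rear end can move only in the direction of the segment. If a motion is measured by the length of its front track, then the search for the shortest motions is a problem of sub-Riemannian geometry. The optimal front tracks are elasticae in the plane \cite{2D}, and Kirchhoff rods in $\R^d$ \cite{BJT}.

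Perline and Tabachnikov \cite{PT} joined two planar bicycles at the front wheel. They proved, partly by computer algebra, that the geodesic flow of this ``tricycle'' is completely integrable and that its vertices trace soliton curves of the planar filament equation. They asked what happens with more links, in higher dimensions, and in spherical and hyperbolic geometry, and whether the problem has an isospectral description. This paper answers these four questions.

Let $M$ be the complete simply connected space of constant curvature $c$ and dimension $d\ge 2$. A {\it linkage} is a tree with $n\ge1$ edges, called links, with a length $2\ell_e>0$ assigned to each link $e$. On the sphere we assume that $2\ell_e<\pi/\sqrt c$, so that a link is determined by its ends. A configuration places the vertices $v$ at points $x_v\in M$, with adjacent vertices at the prescribed distances. The configuration space $\Cf$ has dimension $d+n(d-1)$.

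A motion is {\it horizontal} if the velocity of the midpoint of each link is tangent to that link. All the vertices then have the same speed, and the common length of their tracks is the length of the motion. A {\it geodesic} is a unit speed horizontal motion whose sufficiently short arcs minimize length. The bicycle is the case $n=1$, with the rear wheel at the midpoint of the link. The tricycle is the case $n=2$, $M=\R^2$.

We recall what soliton curves are. Let $\kappa$ be the curvature of a curve on a surface, and let dot denote the derivative in arc length. The Euler--Lagrange operators of the conserved quantities of the planar filament equation \cite{LP} are generated by the recursion
\begin{equation} \label{eq:rec}
E_0=\kappa,\qquad \dot G_{j+1}=\kappa \dot E_{2j},\qquad E_{2j+2}=\ddot E_{2j}+\kappa G_{j+1},
\end{equation}
where $G_{j+1}$ is a polynomial in $\kappa,\dot\kappa,\dots$ with no constant term. Thus $G_1=\kappa^2/2$ and $E_2=\ddot\kappa+\kappa^3/2$. The curve is an {\it $m$-soliton} if
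\begin{equation} \label{eq:sol}
E_{2m}+C_1E_{2m-2}+\dots+C_mE_0=0
\end{equation}
for some constants $C_j$. The 1-solitons are the elasticae. The definition for arbitrary $d$ is given in Section \ref{sect:sol}; in $\R^3$, the 1-solitons are the Kirchhoff rods.

For a vertex $v$, let $\nu_v(\ell)$ be the largest number of links of length $2\ell$ on a simple path that starts at $v$, and put
$$
\nu_v=\sum_\ell \nu_v(\ell)\le n.
$$
Our main results hold for every linkage and every $M$.
\begin{itemize}
\item The geodesic equations have a Lax form with a spectral parameter (Theorem \ref{thm:lax}). They are completely integrable, with $d+n(d-1)$ commuting integrals that are analytic on $T^*\Cf$ and polynomial in the momenta (Theorem \ref{thm:int}).
\item Every geodesic is normal, that is, it is described by these equations (Theorem \ref{thm:normal}).
\item Along every geodesic, the vertex $v$ traces a $\nu_v$-soliton. For no linkage and no vertex can the number $\nu_v$ be lowered (Theorem \ref{thm:sol}).
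\end{itemize}
Conversely, every soliton curve is the track of a vertex along a geodesic of a suitable linkage (Theorem \ref{thm:all}). None of the proofs uses a computer.

Several of our tools are borrowed. The linearization of the bicycle equation by the group $SO(d,1)$, and its interpretation by rolling, are explained in \cite{BLPT}; see \cite{JZ} for related rolling problems in spaces of constant curvature. The matrix that we attach to a link is, for $c=0$, the discrete bicycle monodromy of \cite{TT}, see also \cite{PSW}. The description of soliton curves by Killing fields is standard \cite{CI,CKPP}. To prove independence of the integrals, we adapt the argument of Laumon and Ginzburg \cite{La,Gi} showing that the nilpotent cone of a Hitchin system is isotropic (compare \cite{BKV}), and we combine it with Thimm's chain of subgroups \cite{Th} and Ziglin's lemma \cite{Z}. The treatment of singular curves extends the usual proof of the Goh condition \cite{ASa,AS} to longer brackets.

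The paper is organized as follows. Section \ref{sect:rev} recalls the known cases. Section \ref{sect:kin} contains a calculation with one link on which everything else depends. In Section \ref{sect:distr} we define the Lax matrix and use it to study the no-slip distribution. Sections \ref{sect:eq} and \ref{sect:sing} concern the geodesic equations and the singular curves, and Section \ref{sect:sol} the tracks of the vertices. Complete integrability is proved in Section \ref{sect:int}. In Section \ref{sect:fil} we make the integrals explicit for $d=2$ and relate their flows to the filament equation. Section \ref{sect:concl} lists some remaining questions.

\section{Review of 1- and 2-linkages} \label{sect:rev}

For comparison, we collect the results that we extend. They are not used in the proofs.

\begin{thm}[\cite{2D,BJT,PT}] \label{thm:known}
(i) For one link in $\R^d$, all geodesics are normal. The track of a vertex is a Kirchhoff rod in an affine subspace of dimension at most three, and an elastica if $d=2$.\\
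(ii) For two links in $\R^2$, the geodesic equations are completely integrable. The three vertices trace 2-solitons. If the lengths are equal, the middle vertex traces an elastica, and elasticae of all shapes occur.
\end{thm}

For three links there are two trees, a chain and a ``spokewheel'' whose links all share one vertex, the hub. Numerical plots for both appear in \cite{PT}, where their integrability is left open.

\section{Kinematics of a linkage} \label{sect:kin}

Let $\sn$ be the solution of $f''+cf=0$ with $f(0)=0$, $f'(0)=1$, and let $\cs=\sn'$. To a link of length $2\ell$ we assign the number
$$
a=a(\ell)=\cs\ell/\sn\ell,
$$
which equals $1/\ell$, $\cot\ell$, $\coth\ell$ for $c=0,1,-1$. It determines $\ell$, and it satisfies $a>0$ and $a^2+c>0$. We write $a_e=a(\ell_e)$.

When discussing one link $vw$, we identify the tangent spaces along it by parallel translation. We denote by $u$ its unit tangent vector, directed from $x_v$ to $x_w$, and we use the subscripts $-$ and $+$ for $v$ and $w$. The velocities of the ends that preserve the length are
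\begin{equation} \label{eq:vel}
y_\pm=\tau u+b\pm r,\qquad \tau\in\R,\quad b,r\perp u.
\end{equation}
The point at signed distance $s$ from the midpoint then has velocity $\tau u+J(s)$, where $J$ is the Jacobi field
\begin{equation} \label{eq:jac}
J(s)=\frac{\cs s}{\cs \ell}\,b+\frac{\sn s}{\sn\ell}\,r,\qquad J'(\pm\ell)=ar\mp\frac ca\, b.
\end{equation}
Hence the no-slip condition is $b=0$, that is, $y_+=Ry_-$, where $R$ is the reflection in the line $\R u$.

Choose any vertex $o$ as a root. We see that every velocity of $x_o$ extends to a unique horizontal velocity of the linkage, and that all the vertices have the same speed. Thus the horizontal vectors form a distribution $\D$ of rank $d$. For a vector field $y$ on $M$, let $X_y$ be the horizontal field that moves $x_o$ with velocity $y$.

Consider the bundle $\E=TM\oplus\R{\bf e}$, with the Lorentz form for which ${\bf e}\perp TM$ and $\langle{\bf e},{\bf e}\rangle=-1$. Extend the Levi-Civita connection by $\nabla{\bf e}=0$. One has $\fg:=\mathfrak{so}(\E)=\fk\oplus\fp$, where $\fk=\mathfrak{so}(TM)$, and $\fp$ consists of the matrices
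$$
\hat y=\begin{pmatrix}0&y\\ y^t&0\end{pmatrix},\qquad y\in TM.
$$
We write $\xi=\xi^\fk+\xi^\fp$, and we regard $\xi^\fp$ as a tangent vector when convenient. The brackets are
$$
[\hat y,\hat z]=y\wedge z:=yz^t-zy^t,\qquad [B,\hat y]=\widehat{By}\quad (B\in\fk).
$$
The invariant form $(\xi,\eta)=\frac12\tr\xi\eta$ is negative definite on $\fk$, and it is the Riemannian metric on $\fp$. For a unit vector $u$, the eigenspaces of $\ad\hat u$ with the eigenvalues $0,1,-1$ are, respectively,
$$
\fz=\R\hat u\oplus\mathfrak{so}(u^\perp),\qquad \fn(u)=\{\hat y+u\wedge y:\ y\perp u\},\qquad \fn(-u).
$$
Let $\Lambda(u)$ be the null line $\R(u+{\bf e})$. The elements of $\fn(u)$ are nilpotent: they map $\E$ to $\Lambda(u)^\perp$, $\Lambda(u)^\perp$ to $\Lambda(u)$, and $\Lambda(u)$ to zero.

To the link $vw$ we attach the Lorentz transformation
$$
D_{wv}(\la)=(a+\la\hat u)(a-\la\hat u)^{-1}:\ \E_{x_v}\to\E_{x_w}.
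$$
Note that $D_{vw}=D_{wv}^{-1}$. The operator $\Ad D_{wv}(\la)$ is the identity on $\fz$, and it multiplies $\fn(\pm u)$ by $(a\pm\la)/(a\mp\la)$. So its only poles are simple ones at $\la=\pm a$. At $\la=\infty$ it preserves $\fk$ and $\fp$, and acts on $\fp$ as $R$.

Comparing the components in the three eigenspaces, one finds, for $\la\ne0,\pm a$, that $\xi_+=\Ad D_{wv}(\la)\,\xi_-$ if and only if
\begin{equation} \label{eq:crit}
\xi_\pm=z+\hat b\pm\hat r+u\wedge\left(\frac a\la\, r\pm\frac\la a\, b\right)\quad\text{for some } z\in\fz,\ \ b,r\perp u.
\end{equation}

For arbitrary vertices $v,w$, let $D_{wv}$ be the product of these matrices along the path from $v$ to $w$. Given a section $\xi$ of $\fg$ and a number $\mu\neq\pm a_e$, put
$$
\xi_w=\Ad D_{wo}(\mu)\,\xi(x_o).
$$
By (\ref{eq:crit}), the vectors $\xi_w^\fp$ have the form (\ref{eq:vel}) on every link. Hence there is a vector field $Z_\xi(\mu)$ on $\Cf$ that moves each vertex $x_w$ with velocity $\xi_w^\fp$. It is rational in $\mu$, and $Z_\xi(\infty)=X_{\xi^\fp}$.

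\begin{lemma} \label{lm:key}
If the linkage moves with velocity $Z_\xi(\mu)$, then, for all $v$ and $w$,
\begin{equation} \label{eq:zc}
\nabla_t D_{wv}(\la)=A_w(\la)D_{wv}(\la)-D_{wv}(\la)A_v(\la),
\end{equation}
where
$$
A_w(\la)=\alpha\,\xi_w^\fp+\beta\,\xi_w^\fk,\qquad
\alpha=\frac{\la(\mu^2+c)}{\mu^2-\la^2},\quad \beta=\frac{\mu(\la^2+c)}{\mu^2-\la^2}.
$$
For each link $vw$, the line $\Lambda(u)\subset\E_{x_w}$ is parallel for $\nabla_t-A_w(a)$. The horizontal case $\mu=\infty$, $\alpha=\la$, $\beta=0$ is included.
\end{lemma}

\begin{proof}
It suffices to prove (\ref{eq:zc}) for one link and for generic $\la,\mu$. Write $\xi_\pm$ as in (\ref{eq:crit}), with $\mu$ in place of $\la$.

The infinitesimal motion of the link is induced by a Killing field $Y$ of $M$. Since $D=D_{wv}(\la)$ is equivariant under isometries,
$$
\nabla_tD=(\nabla Y)_+D-D(\nabla Y)_-.
$$
Along the link, $\nabla Y=J'\wedge u+B$ with $B\in\mathfrak{so}(u^\perp)$. The identity $\nabla_u\nabla Y=c\,u\wedge Y$ shows that $B$ is constant, and $B$ commutes with $D$. Therefore, by (\ref{eq:jac}),
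$$
\nabla_tD=\Omega_+D-D\Omega_-,\qquad \Omega_\pm=u\wedge\left(-ar\pm\frac ca\,b\right).
$$
It remains to check that $\Ad D$ takes $A_--\Omega_-$ to $A_+-\Omega_+$. One has
$$
A_\pm-\Omega_\pm=(\alpha z^\fp+\beta z^\fk)+\alpha\hat b\pm\alpha\hat r
+u\wedge\left(\Big(1+\frac\beta\mu\Big)ar\pm\frac{\beta\mu-c}{a}\,b\right).
$$
This has the form (\ref{eq:crit}), because $1+\beta/\mu=\alpha/\la$ and $\beta\mu-c=\alpha\la$.

For the second claim, take the residue of (\ref{eq:zc}) at $\la=a$, and note that the image of the residue of $D$ is $\Lambda(u)$.
\end{proof}

We abbreviate $\nabla_{\xi^\fp}$ to $\nabla_\xi$.

\begin{prop} \label{prop:br}
With $\alpha$ and $\beta$ as above, put $A=\alpha\xi^\fp+\beta\xi^\fk$ and $A'=-\beta\eta^\fp-\alpha\eta^\fk$. Then
\begin{align}
[Z_\xi(\mu),Z_\eta(\la)]&=Z_{\nabla_\xi\eta-[A,\eta]}(\la)-Z_{\nabla_\eta\xi-[A',\xi]}(\mu), \label{eq:br}\\
[X_y,Z_\eta(\la)]&=Z_{\nabla_y\eta-\la[\hat y,\eta]}(\la)-X_{\nabla_\eta y+\la\eta^\fk y}. \label{eq:brX}
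\end{align}
\end{prop}

\begin{proof}
Let $\eta_w=\Ad D_{wo}(\la)\eta$. By Lemma \ref{lm:key}, its covariant derivative along $Z_\xi(\mu)$ is
$$
[A_w,\eta_w]+\Ad D_{wo}(\la)\big(\nabla_\xi\eta-[A,\eta]\big).
$$
Exchanging $(\xi,\mu)$ with $(\eta,\la)$ turns $A$ into $A'$ and gives the derivative of $\xi_w$ along $Z_\eta(\la)$. Since $\nabla$ is torsion free, the commutator moves $x_w$ by the $\fp$-part of the difference of the two expressions. Their first terms cancel:
$$
[A_w,\eta_w]^\fp=\alpha[\xi_w^\fp,\eta_w^\fk]+\beta[\xi_w^\fk,\eta_w^\fp]=[A'_w,\xi_w]^\fp.
$$
This proves (\ref{eq:br}). To obtain (\ref{eq:brX}), take $\xi=\hat y$ and let $\mu\to\infty$.
\end{proof}

\section{The Lax matrix and non-integrability of the distribution} \label{sect:distr}

A covector $\zeta\in T^*\Cf$ can be written, in more than one way, as $\sum_w\langle p_w,dx_w\rangle$ with $p_w\in T_{x_w}M$. Define its {\it Lax matrix} at the vertex $v$ by
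\begin{equation} \label{eq:L}
L_v(\la)=\sum_w\Ad D_{vw}(\la)\,\hat p_w.
\end{equation}
Then $L_w=\Ad D_{wv}L_v$. We write $L=L_o$. Since
$$
(L(\la),\eta)=\langle\zeta,Z_\eta(\la)\rangle,
$$
these matrices depend only on $\zeta$.

Call a $\fg$-valued function of $\la$ {\it twisted} if its $\fp$-part is even and its $\fk$-part is odd. Equivalently, $L(-\la)=-\sigma L(\la)\sigma$, where $\sigma={\rm diag}(1,\dots,1,-1)$. Since $D_{wv}(-\la)=\sigma D_{wv}(\la)\sigma$, the operators $\Ad D_{wv}$ preserve this property, and $L_v$ is twisted. Counting the poles in (\ref{eq:L}), we find that
\begin{equation} \label{eq:Q}
Q_v=\Delta_vL_v,\qquad \text{where}\quad \Delta_v(\la)=\prod_\ell\big(\la^2-a(\ell)^2\big)^{\nu_v(\ell)},
\end{equation}
is a twisted polynomial of degree at most $2\nu_v$.

Expand at infinity: $L=\sum_{j\ge0}\la^{-j}L^{(j)}$ and $Z_\eta(\la)=\sum_{j\ge0}\la^{-j}Z^{(j)}_\eta$. Let $\D^k$ be the module of vector fields spanned by the brackets of at most $k$ horizontal fields.

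\begin{thm} \label{thm:nonint}
(i) A covector annihilates $\D^k$ if and only if $L=O(\la^{-k})$ at infinity. In this case
\begin{equation} \label{eq:long}
\langle\zeta,\ad X_{y_k}\cdots\ad X_{y_1}X_{y_0}\rangle=(-1)^k\big(L^{(k)},\ad\hat y_k\cdots\ad\hat y_1\,\hat y_0\big).
\end{equation}
(ii) Suppose that the lengths are pairwise distinct. Then $L=0$ implies $\zeta=0$, so $\D$ is completely non-integrable. Up to isometry, the sub-Riemannian manifold $\Cf$ depends only on $M$ and the set of lengths, and not on the tree.
\end{thm}

\begin{proof}
(i) By (\ref{eq:brX}), one has $[X_y,Z_\eta^{(j)}]=-Z^{(j+1)}_{[\hat y,\eta]}$ modulo the fields $Z^{(i)}$ with $i\le j$. Since $d\ge2$, one has $[\fp,\fg]=\fg$. By induction, $\D^k$ is spanned by the fields $Z^{(j)}_\eta$ with $j<k$. Both claims follow, because $\langle\zeta,Z_\eta^{(j)}\rangle=(L^{(j)},\eta)$.

(ii) Suppose that $L=0$, and let $w$ be a leaf, attached to $v$. Then $L_v=0$, and only the term with index $w$ in (\ref{eq:L}) can have a pole at $a_{vw}$. Hence $p_w$ is tangent to the link. By (\ref{eq:vel}), we may transfer it to $x_v$ without changing $\zeta$. Deleting the leaf and using induction, we obtain $\zeta=0$.

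For a link $e=vw$, with $w$ the end closer to the root, put $\Lambda_e=D_{ow}(a_e)\Lambda(u)$. As the lengths are distinct, $D_{ow}(a_e)$ is a well defined Lorentz transformation, and it depends only on the links between $o$ and $w$. So the links can be recovered from the lines $\Lambda_e$ one after another. Thus $(x_o,(\Lambda_e))$ identifies $\Cf$ with the bundle of $n$-tuples of null lines in $\E$. By Lemma \ref{lm:key}, along a horizontal motion $\Lambda_e$ is parallel for $\nabla_t-a_e\hat y$, where $y=\dot x_o$. These conditions define a distribution of rank $d$, which must be $\D$, and they do not involve the tree.
\end{proof}

The last statement is a form of Bianchi permutability, compare \cite{TT}. It shows that the chain and the spokewheel with three given distinct lengths are the same sub-Riemannian problem.

If some lengths coincide, $\D$ may fail to be completely non-integrable. For instance, two equal spokes that coincide once will coincide forever. We do not exclude such configurations.

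\section{Geodesic equations} \label{sect:eq}

We use the Hamiltonian formalism, see \cite{M}. Let $L(\infty)=\hat V$. Then $\langle\zeta,X_y\rangle=\langle V,y\rangle$, so the sub-Riemannian Hamiltonian is
$$
H=\tfrac12|V|^2=\tfrac12\big(L(\infty),L(\infty)\big).
$$
Its trajectories on the level $H=\frac12$ are the normal extremals. Their projections to $\Cf$ are geodesics, and these geodesics are called {\it normal}.

Choose a local orthonormal frame on $M$, and use it to regard the elements of $\R^d$ as vector fields. A unit speed horizontal motion $q(t)$ solves $\dot q=X_{T(t)}$, where $T(t)\in\R^d$ is measurable and $|T|=1$. An {\it extremal} is a covector $\zeta(t)$ along $q(t)$ that is transported by the flow of $X_{T(t)}$ and satisfies either $V\equiv T$ (the normal case) or $V\equiv0$ (the abnormal case).

\begin{thm} \label{thm:lax}
Along every extremal, and for every vertex $v$, one has
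\begin{equation} \label{eq:lax}
\nabla_tL_v=\la\,[\hat T_v,L_v],\qquad T_v=\dot x_v.
\end{equation}
The spectrum of $L_v(\la)$ depends neither on $t$ nor on $v$.
\end{thm}

\begin{proof}
The root is arbitrary, so let $v=o$. For any section $\eta$, formula (\ref{eq:brX}) gives
$$
\frac d{dt}(L,\eta)=\langle\zeta,[X_T,Z_\eta(\la)]\rangle
=\big(L,\nabla_T\eta-\la[\hat T,\eta]\big)-\langle V,\nabla_\eta T+\la\eta^\fk T\rangle.
$$
The last term vanishes, since $V$ is proportional to $T$, the vector field $T$ has constant length, and $\eta^\fk$ is skew. Hence $(\nabla_tL,\eta)=\la([\hat T,L],\eta)$, which is (\ref{eq:lax}). The matrices $L_v$ at different vertices are conjugate.
\end{proof}

In a frame that is parallel along the track of the root, the Lax matrix of a normal extremal therefore satisfies the autonomous equation
\begin{equation} \label{eq:aut}
\dot L=\la\,[L(\infty),L].
\end{equation}
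This is an ordinary differential equation on the finite-dimensional space of twisted functions $L$ for which $\Delta_oL$ is a polynomial of degree at most $2\nu_o$. A solution gives the velocity $L(\infty)$ of the root in a parallel frame. Together with the initial configuration, this determines the motion. For the spokewheel, $L$ has simple poles, and the system is of Gaudin type.

\section{Singular curves} \label{sect:sing}

The projections of nonzero abnormal extremals are called singular curves. On a general sub-Riemannian manifold, such a curve may be a geodesic without being normal \cite{M}. We show that this does not happen here.

\begin{thm} \label{thm:normal}
Every geodesic of a linkage is normal. In particular, it is real analytic.
\end{thm}

We begin with an algebraic fact.

\begin{lemma} \label{lm:shift}
If $L$ is the Lax matrix of a covector at $q$ and $L=O(\la^{-2})$ at infinity, then $\la^2L$ is also the Lax matrix of a covector at $q$.
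\end{lemma}

\begin{proof}
Let $W_v$ be the space of all the matrices $L_v$ at $q$, and let $W_v^+=W_v\oplus\la\fk$. Fix a link $vw$. Consider a twisted rational function that is $O(\la)$ at infinity, whose only finite poles are at most simple ones at $\pm a$, and whose residue at $a$ lies in $\fn(-u)$. Subtracting a suitable $\Ad D_{vw}\hat p$ removes both poles and leaves an element of $\fp\oplus\la\fk$. So every such function belongs to $W_v^+$. In particular,
$$
\Ad D_{vw}(\la\fk)\subset W_v^+,\qquad \la^2\big(\Ad D_{vw}\hat p-\widehat{Rp}\big)\in W_v^+.
$$
Since $\Ad D_{vw}W_w=W_v$, the first inclusion gives $\Ad D_{vw}W_w^+\subset W_v^+$ for adjacent vertices, and hence for all pairs of vertices.

Telescoping along the paths in (\ref{eq:L}) expresses $L-L(\infty)$ as a sum of terms $\Ad D_{ov}(\Ad D_{vw}\hat p-\widehat{Rp})$ with $vw$ a link. Thus $\la^2(L-L(\infty))\in W_o^+$. Under our assumption this function equals $\la^2L$ and is bounded at infinity, so it lies in $W_o$.
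\end{proof}

We also use three standard facts of geometric control theory.
\begin{enumerate}
\item[(a)] For an analytic distribution, the points that can be joined to a given one by horizontal curves form an immersed submanifold ${\mathcal O}$. Its tangent spaces are spanned by $\bigcup_k\D^k$ \cite[Ch.~5]{AS}.
\item[(b)] Let $F$ be a smooth map from an open subset of a Banach space to a finite-dimensional manifold, and suppose that $F$ is not open at some point. Then, at this point, there is a nonzero covector that annihilates the image of $dF$ and whose composition with the Hessian of $F$ has finite negative index on $\ker dF$ (\cite{ASa}, \cite[Ch.~20]{AS}).
\item[(c)] Let $P_{s,t}$ be the flow of $X_T$ from time $s$ to time $t$, and let $\zeta(t)$ be an abnormal extremal. The Hessian of the end point map, composed with the final value of $\zeta$, is, up to a nonzero constant factor, the restriction of the form
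$$
{\mathcal Q}(h)=\iint_{s<t}\big\langle\zeta(t),[(P_{s,t})_*X_{h(s)},X_{h(t)}]\big\rangle\,ds\,dt
$$
to the kernel of the differential (\cite[Ch.~12]{ABB}, \cite[Ch.~20]{AS}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Normal geodesics are analytic. They are defined for all time, because $M$ is complete and the fibers of $\Cf\to M$ are compact. By analytic continuation, it is enough to consider a short minimizing arc $q(t)$, $0\le t\le\tau$, for which the root stays in the domain of one orthonormal frame.

The map $F(T)=\big(q(\tau),\int_0^\tau|T|^2dt\big)\in{\mathcal O}\times\R$, defined on $L^\infty$ controls, is not open at the control of our arc. Take the covector provided by (b). If its $\R$-component is nonzero, the arc is normal, by the Lagrange multiplier rule. Otherwise, extend its first component from $T_{q(\tau)}{\mathcal O}$ to $T_{q(\tau)}\Cf$ and transport it along the arc. We obtain an abnormal extremal $\zeta(t)$. By (a) and Theorem \ref{thm:nonint}(i), its Lax matrix is not zero.

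Let $k\ge1$ be the least index such that $L^{(k)}(t)\not\equiv0$. By (\ref{eq:lax}),
\begin{equation} \label{eq:lead}
[\hat T,L^{(k)}]=0\quad\text{almost everywhere.}
\end{equation}
Moreover, $(L,L)$ is constant in $t$, and so is its leading coefficient $(L^{(k)},L^{(k)})$. The form is definite on $\fk$ and on $\fp$, so $L^{(k)}$ never vanishes.

{\it The index $k$ is even.} Suppose that it is odd. Choose an interior Lebesgue point $t_0$ of $T$ at which $|T|=1$ and (\ref{eq:lead}) holds. Put $T_0=T(t_0)$ and $B=L^{(k)}(t_0)\in\fk$. Then $B\neq0$ and $BT_0=0$, so there are vectors $y,z\perp T_0$ with $\langle By,z\rangle\ne0$.

We use the Volterra expansion
$$
(P_{s,t})_*Y=\sum_{j=0}^{k-1}(-1)^j\!\!\int\limits_{s<r_1<\dots<r_j<t}\!\!\ad X_{T(r_j)}\cdots\ad X_{T(r_1)}Y\,dr+O(|t-s|^k),
$$
which holds locally in the $C^1$ norm. Since $\zeta(t)$ annihilates $\D^k$, the terms with $j<k-1$ contribute nothing to ${\mathcal Q}$. The contribution of the term $j=k-1$ is given by (\ref{eq:long}).

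For $h\in C_0^\infty((0,1),T_0^\perp)$, let $h_\eps(t)=h((t-t_0)/\eps)$. The bounded functions $T(t_0+\eps t)$ converge to $T_0$ in $L^1(0,1)$, and $(\ad\hat T_0)^{k-1}\hat h=\hat h$ because $k-1$ is even. Therefore
$$
\lim_{\eps\to0^+}\frac{{\mathcal Q}(h_\eps)}{\eps^{k+1}}=\pm\iint_{0<s<t<1}\frac{(t-s)^{k-1}}{(k-1)!}\,\langle Bh(s),h(t)\rangle\,ds\,dt,
$$
with a sign that does not depend on $h$. Let $h$ be the $k$th derivative $\partial^kf$ of $f=\varphi\, y+\delta\,(\partial^k\varphi)\,z$, where $\varphi\in C_0^\infty(0,1)$ and $\delta=\pm1$. Integrating by parts, we find that the double integral equals
$$
\int_0^1\langle Bf,\partial^kf\rangle\,dt=-2\delta\,\langle By,z\rangle\int_0^1(\partial^k\varphi)^2dt.
$$
Let $\varphi$ range over any finite-dimensional space, and take $\eps$ small. We see that ${\mathcal Q}$ has positive definite and negative definite subspaces of arbitrarily large dimension. Since $\ker dF$ has finite codimension, this contradicts the choice of the covector.

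{\it The arc is normal.} Now $L^{(k)}\in\fp$, and we scale $\zeta$ so that it is a unit vector. By (\ref{eq:lead}), $\hat T=\delta(t)L^{(k)}$ with $\delta(t)=\pm1$ measurable. By Lemma \ref{lm:shift}, the initial value of $\tilde L=\la^kL$ is the Lax matrix of a covector with $H=\frac12$. Let $q_1(s)$ be the normal geodesic with this initial covector.

In a parallel frame, $\tilde L$ solves equation (\ref{eq:aut}) with the right hand side multiplied by $\delta(t)$, and $\hat T=\delta(t)\tilde L(\infty)$. By uniqueness of solutions, $q(t)=q_1(s(t))$, where $s(t)=\int_0^t\delta$. The arc is minimizing, so $\tau\le|s(\tau)|$. Hence $\delta$ is constant almost everywhere, and $q(t)=q_1(\pm t)$ is normal.
\end{proof}

\section{The tracks of the vertices and the appearance of soliton curves} \label{sect:sol}

A smooth unit speed curve in $M$, with tangent vector $T$, is called an {\it $m$-soliton} if it carries a twisted polynomial $Q(t,\la)=\la^{2m}\hat T+\dots$ of degree $2m$ such that
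\begin{equation} \label{eq:kill}
\nabla_tQ=\la\,[\hat T,Q].
\end{equation}
Multiplying $Q$ by $\la^2$ shows that an $m$-soliton is also an $(m+1)$-soliton.

In $\R^3$, identify both $\fk$ and $\fp$ with $\R^3$. After a change of signs, (\ref{eq:kill}) becomes the recursion $Y_0=T$, $\dot Y_j=T\times Y_{j+1}$ of the filament hierarchy \cite{CKPP}, with the condition that $Y_{2m}$ be constant. For $m=1$ this reads $\ddot x=\dot x\times(x\times Y_2+{\rm const})$, the equation of Kirchhoff rods used in \cite{BJT}. For surfaces we recover the definition given in the introduction.

\begin{lemma} \label{lm:plane}
Let $d=2$. A curve is an $m$-soliton in the above sense if and only if it satisfies an equation (\ref{eq:sol}). Given $Q$, one can take the constants from the expansion $\sqrt{(Q,Q)}=\la^{2m}+C_1\la^{2m-2}+\dots$
\end{lemma}

\begin{proof}
Let $(T,N)$ be the Frenet frame. For $Q=f\hat T+g\hat N+h\,T\wedge N$, equation (\ref{eq:kill}) reads
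$$
\dot f=\kappa g,\qquad \dot g+\kappa f=\la h,\qquad \dot h=\la g.
$$
Put $G_0=1$ and $E_{-2}=0$. By (\ref{eq:rec}), the formal series
$$
\Sigma=\sum_{j\ge0}\la^{-2j}\big(G_j\hat T+\dot E_{2j-2}\hat N+\la^{-1}E_{2j}\,T\wedge N\big)
$$
is a solution. The coefficients of $(\Sigma,\Sigma)$ are polynomials in $\kappa,\dot\kappa,\dots$ whose derivatives vanish identically. So they are constants, and setting $\kappa=0$ gives $(\Sigma,\Sigma)=1$.

The leading coefficient of any twisted formal solution $Q$ commutes with $\hat T$, so it is a multiple of $\hat T$. The factor is constant, because $(Q,Q)$ is. Subtracting multiples of $\Sigma$ one after another, we obtain $Q=C(\la)\Sigma$, where $C$ is an even series with constant coefficients and $C^2=(Q,Q)$.

If $Q$ is a polynomial as in the definition, the vanishing of the coefficient of $\la^{-1}$ in $C\Sigma$ is equation (\ref{eq:sol}). Conversely, if (\ref{eq:sol}) holds, the polynomial part of $(\la^{2m}+\dots+C_m)\Sigma$ solves (\ref{eq:kill}).
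\end{proof}

\begin{thm} \label{thm:sol}
(i) Along every geodesic of a linkage, the track of the vertex $v$ is a $\nu_v$-soliton. If $d=2$ and the lengths are distinct, then all the tracks satisfy one and the same equation (\ref{eq:sol}), with $m=n$.\\
(ii) For every linkage and every vertex $v$, there is a geodesic along which the track of $v$ is not a $(\nu_v-1)$-soliton. If $d=2$, this holds for an open dense set of initial covectors.
\end{thm}

\begin{proof}
(i) The geodesic is normal by Theorem \ref{thm:normal}. By Theorem \ref{thm:lax}, the polynomial $Q_v$ of (\ref{eq:Q}) solves (\ref{eq:kill}), and its leading coefficient is $L_v(\infty)=\hat T_v$. If the lengths are distinct, then $(Q_v,Q_v)=\prod_e(\la^2-a_e^2)^2\,(L,L)$ does not depend on $v$, and Lemma \ref{lm:plane} applies.

(ii) Let $d=2$. Let $m$ be the least order of the track as a soliton, and let $Q$ be a corresponding polynomial. As we saw, the leading coefficient of a nonzero twisted polynomial solution is a constant multiple of $\hat T$, so its degree is even and at least $2m$. Division with remainder gives $Q_v=\rho(\la^2)Q$, where $\rho$ is a scalar polynomial of degree $\nu_v-m$. Hence, if $m<\nu_v$, the matrix $Q_v(\la)$ vanishes for some complex $\la$.

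The condition that $Q_v$, viewed as a binary form of degree $2\nu_v$, has a zero in $\CC{\mathbb P}^1$ defines a closed analytic subset of the connected manifold $T^*\Cf$. So it suffices to find one covector outside of this subset.

Lay all the links along one geodesic of $M$, directed away from $v$ and in the same direction $u$. Let $y$ be a parallel unit normal field. Put $p_v=u$, and $p_w=b_wy$ with $b_w\in\R$ for $w\ne v$. The order of the pole of $\Ad D_{vw}\hat y$ at $\pm a(\ell)$ is exactly the number of links of length $2\ell$ between $v$ and $w$. For generic $b_w$, the poles of $L_v$ thus have the orders $\nu_v(\ell)$, and $Q_v\ne0$ at the roots of $\Delta_v$. The $\hat u$-component of $Q_v$ equals $\Delta_v$, so $Q_v$ has no other zeros either, including at infinity.

If $d>2$, take such a geodesic in a totally geodesic surface in $M$. It remains a geodesic, since the Hamiltonian flow commutes with the reflection in this surface. The orthogonal projection of $\fg$ on the subalgebra $\mathfrak{so}(2,1)$ of the surface takes solutions of (\ref{eq:kill}) to solutions, so the least order of the track does not drop.
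\end{proof}

\begin{example}
For the tricycle, the numbers $\nu_v$ are $2,2,2$ if the lengths differ, and $2,1,2$ if they are equal, as in Theorem \ref{thm:known}. The 3-linkages with unequal lengths plotted in \cite{PT} trace 3-solitons. The hub of a spokewheel with any number of equal spokes traces a 1-soliton. For a chain $x_0,\dots,x_n$ of equal links, $\nu_j=\max(j,n-j)$. The case $n=1$, $d=2$ says that the front tracks of bicycling geodesics on the sphere and in the hyperbolic plane are elasticae, which was asked in \cite{2D}.
\end{example}

\begin{rmrk}
Let $d=2$, and consider a smooth unit speed singular curve whose extremal has $L\ne0$. Equation (\ref{eq:lead}) forces $k$ to be even, and $Q_v$ has degree at most $2\nu_v-2$. So the track of $v$ is a $(\nu_v-1)$-soliton. This accounts for the straight lines and the elasticae found in \cite{PT} as the singular tracks of the tricycle.
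\end{rmrk}

We now prove the converse. For $d=2$ and $m=1$, it is the statement that a tricycle with equal lengths produces all elasticae.

\begin{thm} \label{thm:all}
Choose any $m\ge1$ distinct lengths, and consider the spokewheel that has $\lfloor d/2\rfloor+1$ spokes of each of these lengths. The tracks of its hub along geodesics are exactly the $m$-solitons in $M$.
\end{thm}

\begin{proof}
For the hub $o$ one has $\nu_o=m$, so its tracks are $m$-solitons.

We claim that every $\xi\in\fg$ is a sum of $\lfloor d/2\rfloor+1$ elements, each lying in some $\fn(u)$. By the normal form of a skew matrix, $\xi^\fk=\sum_{i=1}^{\lfloor d/2\rfloor}u_i\wedge y_i$ with $|u_i|=1$ and $y_i\perp u_i$. Subtract $\hat y_i+u_i\wedge y_i$ from $\xi$ for all $i\ge2$. What remains has the form $\hat y+u_1\wedge y_1$. Rotating $u_1$ and $y_1$ in a plane that contains them, we may assume that $u_1\perp y$. Then the remainder lies in $\fn(u_1)\oplus\fn(-u_1)$, which proves the claim.

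Given an $m$-soliton with polynomial $Q$, put $\tilde L=Q/\Delta_o$. A spoke of length $2\ell$ contributes to (\ref{eq:L}) a simple pole at $a(\ell)$. Its residue can be any element of any $\fn(u)$, if the direction of the spoke and the momentum at its tip are chosen suitably. By the claim, we can match the residues of $\tilde L|_{t=0}$ at all the positive poles. The residues at the negative poles then match as well, since both functions are twisted. The difference is a constant in $\fp$, which we absorb in $p_o$.

We have found a covector with Lax matrix $\tilde L|_{t=0}$. In parallel frames, both $\tilde L$ and the Lax matrix of its normal extremal solve (\ref{eq:aut}). So they coincide, and the hub follows the given curve.
\end{proof}

\section{Complete integrability of the geodesic equations} \label{sect:int}

Fix a point $O\in M$ and an orthonormal basis of $T_OM$. Let $K$ be the angular momentum about $O$, that is, the moment map of the stabilizer $SO(d)$ acting on $T^*\Cf$. It is a skew $d\times d$ matrix. Let $K_j$ be its upper left $j\times j$ corner.

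Denote by $\F$ the family that consists of the coefficients of the expansions of $\tr L(\la)^k$ at infinity, and of the functions $\tr K_j^k$, where $1\le k\le d+1$ and $j\le d$. All of them are homogeneous polynomials in the momenta, and $4H\in\F$.

\begin{thm} \label{thm:int}
For every linkage and every $M$, there exist $d+n(d-1)$ real analytic functions on $T^*\Cf$, polynomial in the momenta, that are almost everywhere functionally independent and that Poisson commute with each other and with $\F$, in particular, with $H$. If $c\ne0$ and the lengths are distinct, they can be chosen from $\F$.
\end{thm}

We first prove commutativity, then independence for $c\neq0$ and distinct lengths, and then pass to the limit.

\begin{prop} \label{prop:comm}
The functions of the family $\F$ Poisson commute.
\end{prop}

\begin{proof}
Let $f$ and $g$ be invariant polynomials on $\fg$, and fix $\zeta\in T^*\Cf$. Choose sections $\xi,\eta$ whose covariant derivatives vanish at $x_o$, and whose values there are the gradients of $f$ at $L(\mu)$ and of $g$ at $L(\la)$. By invariance, $[\xi,L(\mu)]=[\eta,L(\la)]=0$.

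At $\zeta$, the functions $f(L(\mu))$ and $g(L(\la))$ have the same differentials as $\langle\,\cdot\,,Z_\xi(\mu)\rangle$ and $\langle\,\cdot\,,Z_\eta(\la)\rangle$. By (\ref{eq:br}), their Poisson bracket is, up to sign,
$$
\big(L(\la),[A,\eta]\big)-\big(L(\mu),[A',\xi]\big)=0.
$$

The rest is Thimm's argument \cite{Th}. A function of $K_i$ commutes with every $SO(i)$-invariant function. The functions $\tr L(\la)^k$, and $\tr K_j^k$ with $j\ge i$, are $SO(i)$-invariant.
\end{proof}

To prove independence, we study the complex covectors at which all of $\F$ vanishes. We need a version of the Liouville form for families of nilpotent matrices.

Let $\KK$ be the field of germs of complex meromorphic functions of $t$ at $0$. Extend the derivative in $t$ to $\KK(\la)$ by $\dot\la=0$. For a nilpotent square matrix $S$ over $\KK$ or $\KK(\la)$, choose an invertible matrix $g$ over the same field such that $g^{-1}Sg$ is strictly upper triangular, and put
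$$
\vartheta(S)=(S,\dot gg^{-1})=\tfrac12\tr(S\dot gg^{-1}).
$$

\begin{lemma} \label{lm:theta}
(i) The value $\vartheta(S)$ does not depend on $g$. For a scalar $f$ and an invertible matrix $h$,
$$
\vartheta(fS)=f\vartheta(S),\qquad \vartheta(hSh^{-1})=\vartheta(S)+(hSh^{-1},\dot hh^{-1}).
$$
(ii) The function $\vartheta(S)\in\KK(\la)$ is regular at every point of the projective line over $\KK$ at which $S$ is regular. At such a point $\la_1\in\CC$, its value is $\vartheta(S(\la_1))$.\\
(iii) Let $\Phi$ be a matrix over $\KK$ all of whose upper left corners $\Phi_j$, including $\Phi$ itself, are nilpotent. Then $\vartheta(\Phi)=0$.
\end{lemma}

\begin{proof}
(i) Replacing $g$ by $gb$, with $b$ upper triangular, adds $(g^{-1}Sg,\dot bb^{-1})=0$. By the Bruhat decomposition, after such replacements any two choices of $g$ differ by a constant permutation matrix on the right, and this does not change $\dot gg^{-1}$. The two formulas follow by using $g$ for $fS$, and $hg$ for $hSh^{-1}$.

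(ii) The local ring ${\mathcal R}$ of the point is a principal ideal domain, and it is preserved by $d/dt$. Intersecting the flag defined by $g$ with the standard ${\mathcal R}$-lattice, we can choose $g$ to be invertible over ${\mathcal R}$. Then $\vartheta(S)\in{\mathcal R}$. Evaluation at a constant $\la_1$ commutes with $d/dt$, and $g(\la_1)$ triangularizes $S(\la_1)$.

(iii) All the corners are traceless, so the diagonal of $\Phi$ is zero. Write
$$
\Phi_{j+1}=\begin{pmatrix}\Phi_j&y\\ z^t&0\end{pmatrix},\qquad S(\la)=\begin{pmatrix}\Phi_j&\la y\\ \la z^t&0\end{pmatrix}.
$$
The characteristic polynomial of $S(\la)$ is an affine function of $\la^2$. Since $S(0)$ and $S(1)$ are nilpotent, so is $S(\la)$. By (i) and (ii), applied to $S$ and at infinity to $S/\la$, the function $\vartheta(S)$ is a polynomial of degree at most one. It is even, because $S(-\la)$ is conjugate to $S(\la)$ by a constant matrix. Hence it is constant, and $\vartheta(\Phi_{j+1})=\vartheta(S(0))=\vartheta(\Phi_j)$. Finally, $\Phi_1=0$.
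\end{proof}

\begin{prop} \label{prop:indep}
If $c\ne0$ and the lengths are distinct, then $\F$ contains $\dim\Cf$ almost everywhere independent functions.
\end{prop}

\begin{proof}
We will find a configuration $q$ such that the only common zero of $\F$ in $T_q^*\Cf\otimes\CC$ is the origin. This suffices. Indeed, finitely many members of $\F$ then define a polynomial map of this vector space that has a zero-dimensional fiber, so its generic rank is $\dim\Cf$. This rank is attained at a real covector, and analyticity gives independence almost everywhere.

Suppose that there is no such $q$. The nonzero common zeros form a semialgebraic set that projects onto $\Cf$. It has a semialgebraic section, and this section is analytic on some nonempty open set \cite{BCR}. On that set we have a nowhere zero analytic complex 1-form $\zeta$ for which $L(\la)$ and all the $K_j$ are nilpotent.

Take a real $\mu$ with $\mu^2\ne0,-c,a_e^2$, an analytic local section $\xi$ of $\fg$, and an integral curve $q(t)$ of $Z_\xi(\mu)$ in our open set. Trivialize $\E$ along each $x_v(t)$ by a parallel frame. The matrices $L_v$ of $\zeta(q(t))$ become nilpotent matrices over $\KK(\la)$. With $A_v$ as in Lemma \ref{lm:key}, put
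$$
\psi(\la)=\vartheta(L_v)-(L_v,A_v).
$$
By (\ref{eq:zc}) and Lemma \ref{lm:theta}(i), this function does not depend on $v$. It is odd, because $L_v(-\la)=-\sigma L_v(\la)\sigma$ and $A_v(-\la)=\sigma A_v(\la)\sigma$. By Lemma \ref{lm:theta}(ii), it is regular, also at infinity, except possibly at $\pm\mu$ and $\pm a_e$.

{\it There is no pole at $a_e$.} Let $e=vw$ and $a=a_e$, and compute $\psi$ at the vertex $w$. As the lengths are distinct, $L_w=L'+\Ad D_{wv}L''$, where $L'$ and $L''$ are regular at $a$. So $L_w$ has at most a simple pole there, with residue $S\in\fn(u)\otimes\CC$. By Lemma \ref{lm:theta}, the pole of $\psi$ is at most simple, with residue $\vartheta(S)-(S,A_w(a))$.

By Lemma \ref{lm:key}, the flag $\Lambda(u)\subset\Lambda(u)^\perp$ is parallel for $d/dt-A_w(a)$. Solve $\dot g=A_w(a)g$, with the columns of $g(0)$ adapted to this flag. Then $g^{-1}Sg$ is strictly upper triangular for all $t$, so $\vartheta(S)=(S,A_w(a))$, and the residue vanishes. Since $\psi$ is odd, it is regular at $-a_e$ as well.

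Only the poles at $\pm\mu$ remain. The residue of $A_o$ at $\la=\mu$ is $-\frac12(\mu^2+c)\xi$, and therefore
\begin{equation} \label{eq:psi}
\psi(\la)=\frac{(\mu^2+c)\,\la}{\la^2-\mu^2}\,\big(L(\mu),\xi\big).
\end{equation}

{\it The function $\psi$ vanishes at $\la_0=\sqrt{-c}$.} The connection $\nabla_y-\la_0\hat y$ on $\E\otimes\CC$ has curvature $(c+\la_0^2)\,y\wedge z=0$. Its parallel translation along a link is $\exp(2\ell\la_0\hat u)=D_{wv}(\la_0)$, since $(a+\la_0)/(a-\la_0)=e^{2\ell\la_0}$. As $M$ is simply connected, this connection identifies all the fibers with the fiber at $O$.

Let $\Phi$ be the image of $L(\la_0)$ in that fiber. Thus $L(\la_0)=h\Phi h^{-1}$, where $\dot hh^{-1}=\la_0\xi^\fp=A_o(\la_0)$. By Lemma \ref{lm:theta}(i) and (ii), $\psi(\la_0)=\vartheta(\Phi)$.

For $B\in\fk_O$, let $\eta$ be the section with $\nabla_y\eta=\la_0[\hat y,\eta]$ and $\eta(O)=B$. Then $\nabla\eta^\fp=-\la_0\eta^\fk$ is skew. So $\eta^\fp$ is a Killing field, namely $-\la_0$ times the infinitesimal rotation about $O$ generated by $B$. By (\ref{eq:L}), $(\Phi,B)=\sum_w\langle p_w,\eta^\fp(x_w)\rangle$. Hence the $d\times d$ corner $\Phi^\fk$ of $\Phi$ is a constant multiple of $K$. All the corners of $\Phi$ are therefore nilpotent, and $\psi(\la_0)=0$ by Lemma \ref{lm:theta}(iii).

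On the other hand, (\ref{eq:psi}) gives $\psi(\la_0)=-\la_0(L(\mu),\xi)$. Since $\la_0\ne0$, while $\xi$ is arbitrary and $\mu$ is generic, $L=0$. By Theorem \ref{thm:nonint}(ii), $\zeta=0$, a contradiction.
\end{proof}

When lengths collide, the members of $\F$ may become dependent. For example, for equal spokes in the plane, the hub has $\nu_o=1$, and the spectrum of $L$ yields at most three independent functions, whatever $n$ is. The lost integrals are recovered by the following form of Ziglin's lemma \cite{Z}; see \cite{CFR} for similar limits of Gaudin systems. A Nash function is a real analytic function with a semialgebraic graph.

\begin{lemma} \label{lm:zig}
Let $X$ be a connected Nash manifold and $I\ni0$ an open interval. Let $F_1,\dots,F_r$ be Nash functions of $(x,\eps)\in X\times I$ such that $\omega=d_xF_1\wedge\dots\wedge d_xF_r\not\equiv0$. Then there are $r$ polynomials in $F_1,\dots,F_r,\eps^{-1}$ that extend to Nash functions on $X\times I$ and whose restrictions to $\eps=0$ are almost everywhere independent.
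\end{lemma}

\begin{proof}
Use induction on the order of vanishing of $\omega$ along $\eps=0$. If it is zero, there is nothing to prove. Otherwise the image of $F^0=(F_1,\dots,F_r)|_{\eps=0}$ is a semialgebraic set of dimension less than $r$. So $P(F^0)\equiv0$ for a nonzero polynomial $P$, which we choose of the least degree. Then $(\partial_jP)(F^0)\not\equiv0$ for some $j$. Replace $F_j$ by the Nash function $P(F)/\eps$. This multiplies $\omega$ by $(\partial_jP)(F)/\eps$ and lowers its order of vanishing by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
The last assertion follows from Propositions \ref{prop:comm} and \ref{prop:indep}. In the general case, we include the given problem in a family. Replace $a_e$ by $a_e+\eps b_e$, where the numbers $b_e$ are distinct. If $c\ne0$, keep $M$, realized as a quadric, or one sheet of a quadric, in $\R^{d+1}$. If $c=0$, take $O=0$ and give $\R^d$ the metric
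$$
|dx|^2-\frac{\eps^2\langle x,dx\rangle^2}{1+\eps^2|x|^2}
$$
of curvature $-\eps^2$; this is a hyperboloid, projected on the first $d$ coordinates. For small $\eps\ne0$, the curvature is nonzero and the lengths are distinct.

A configuration is described by the position of the root and by the directions of the links, translated to the root along the tree. If $c=0$, we write these directions in the Gram--Schmidt orthonormalization of the coordinate frame. This identifies all the spaces $\Cf_\eps$ with $\Cf$.

In our models, with $a$ and $c$ now depending on $\eps$, a link that leaves $x$ in the direction $u$ has the end point and the final direction
$$
\frac{(a^2-c)x+2au}{a^2+c}\qquad\text{and}\qquad\frac{(a^2-c)u-2acx}{a^2+c},
$$
and parallel translation along it fixes $u^\perp$. Hence each member of the family $\F_\eps$ is a Nash function on $T^*\Cf\times I$, for a small interval $I$.

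By Proposition \ref{prop:indep}, some $\dim\Cf$ of these functions are independent for some $\eps\ne0$. Apply Lemma \ref{lm:zig} to them. The resulting functions are polynomial in the momenta. By Proposition \ref{prop:comm}, they commute with each other and with $\F_\eps$ for $\eps\ne0$, and hence, by continuity, for $\eps=0$. Their restrictions to $\eps=0$ are the desired integrals.
\end{proof}

\section{The constants of motion for $d=2$. The planar filament equation} \label{sect:fil}

Let $d=2$, let $c$ be arbitrary, and suppose that the lengths are distinct. Then no limit is needed, even for $c=0$. The poles of $L$ are simple, and its residues are nilpotent. So the even function $(L,L)$ also has only simple poles:
$$
\big(L(\la),L(\la)\big)=2H+\sum_e\frac{F_e}{\la^2-a_e^2}.
$$
The angular momentum $K$ is now a single function.

\begin{prop} \label{prop:expl}
The $n+2$ functions $H$, $F_e$, $K$ Poisson commute and are almost everywhere independent.
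\end{prop}

\begin{proof}
Commutativity follows from Proposition \ref{prop:comm} and the invariance of $(L,L)$ under rotations.

Take the covector with $p_o=P$ and all the other $p_w$ equal to zero, and vary it within its fiber. Then $\delta(L,L)=2(\hat P,\delta L)$. The residue of $\delta L$ at $a_e$ lies in a fixed line, conjugate to $\fn(u)$. A nonzero nilpotent element has a nonzero $\fp$-part, so a generic $\hat P$ is orthogonal to none of these lines.

If all $\delta F_e$ and $\delta H$ vanish, it follows that $\delta L$ is a constant vector orthogonal to $P$. By Theorem \ref{thm:nonint}(ii), the variation is then a change of $p_o$ orthogonal to $P$. For generic $x_o$ and $P$, the condition $\delta K=0$ forces it to vanish.
\end{proof}

The flows of these integrals have a geometric meaning. As in the proof of Proposition \ref{prop:comm}, the Hamiltonian field of $\frac12(L(\mu),L(\mu))$ projects to $Z_{L(\mu)}(\mu)$. So it moves every vertex $x_v$ with velocity $L_v(\mu)^\fp$. Along a geodesic, the proof of Lemma \ref{lm:plane} gives
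$$
L_v(\mu)^\fp=\sqrt{(L(\mu),L(\mu))}\,\left[T+\mu^{-2}\Big(\frac{\kappa^2}2\,T+\dot\kappa N\Big)+\mu^{-4}\big(G_2T+\dot E_2N\big)+\dots\right],
$$
where $T$, $N$ and $\kappa$ refer to the track of $v$. The coefficients in the brackets are the fields of the planar filament hierarchy. In particular, $\frac12\sum_eF_e$ moves the tracks of all the vertices at once by the planar filament flow, up to a shift of the arc length parameter. For the middle vertex of the tricycle, this was found in \cite{PT}.

\section{Concluding remarks} \label{sect:concl}

We mention some questions that our results do not settle.
\begin{itemize}
\item For repeated lengths, and in $\R^d$ with $d\ge3$, the integrals of Theorem \ref{thm:int} come from the finite procedure of Lemma \ref{lm:zig}. Is there a closed formula for them in terms of the tree?
\item For one link in Euclidean space, the geodesics that minimize length for all time are known \cite{2D,BJT}. Which geodesics have this property for a general tree?
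\item Formula (\ref{eq:vel}) gives all the vertices the same speed because the wheels sit at the midpoints of the links. The tractor-trailer problem posed in \cite{PT} lacks this symmetry, and our method says nothing about it.
\item If the graph has cycles, a horizontal velocity must be fixed by the product of the reflections along each cycle. What remains of the Lax description for such linkages?
\end{itemize}

\end{document}
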